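\documentclass[10pt]{amsart}

\usepackage[left=3.18cm,right=3.18cm,top=2.54cm,bottom=2.54cm]{geometry}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PP}{\mathbb{P}^{3}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
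\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[The Bogomolov-Gieseker type inequality on local $\mathbb{P}^{3}$]{A short proof of the Bogomolov-Gieseker type inequality on the canonical line bundle of $\mathbb{P}^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mao's theorem that tilting twice produces stability functions on local $\PP$. One Harder-Narasimhan filtration reduces the underlying inequality for $\ch_{3}$ on a given wall to walls of at most $5/8$ of its width, and on walls of width at most one the inequality follows from Riemann-Roch. We also obtain a short proof of Mao's theorem on boundary points of the geometric chamber.
\end{abstract}

\maketitle

\section{Introduction}

This paper simplifies the proofs of the two main theorems of Mao \cite{Mao25} on local $\PP$. The main new step is an elementary reduction of the Bogomolov-Gieseker type inequality to small volume.

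\subsection{Background and History}

Stability conditions on triangulated categories were defined by Bridgeland \cite{Bri07}. For threefolds, Bayer, Macr\`i and Toda \cite{BMT14} proposed to obtain them by tilting the category of coherent sheaves twice. This requires an upper bound for $\ch_{3}$ of tilt-semistable objects. Macr\`i \cite{Mac14} proved the bound on $\PP$: he reduced it to small volume by wall-crossing, and then used an exceptional collection. Bayer, Macr\`i and Stellari \cite[Section 5]{BMS16} recast the reduction as an induction on the discriminant which ends at volume zero. Li \cite{Li19} settled that limiting case on Fano threefolds of Picard number one by estimating Euler characteristics.

On the non-compact side, Bridgeland \cite{Bri05} constructed hearts of finite length on canonical bundles, and Bayer and Macr\`i \cite{BM11} described the geometric chamber of local $\mathbb{P}^{2}$. Mao \cite{Mao25} treated local $\PP$ by adapting Macr\`i's method. Since then, stability conditions have been found on all smooth projective varieties \cite{Li26}, and \cite[Theorem 7.9]{LLL26} induces them from the base to the total space of a line bundle with ample dual. To reach the explicit family below by such an induction, one still needs the corresponding family on $\PP$, and hence the sharp bound for $\ch_{3}$.

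\subsection{Stability functions on the local $\PP$}\label{intro-main}

Let $X=\mathrm{Tot}(\omega_{\PP})$, with projection $\pi$ and zero section $i$. Let $\Coh_{0}(X)$ and $D^{b}_{0}(X)$ be the categories of coherent sheaves and of bounded complexes supported on the zero section. With $H$ the hyperplane class, put
\[
v_{j}^{\beta}(E)=H^{3-j}\cdot\bigl(e^{-\beta H}\ch(\pi_{*}E)\bigr)_{j},\qquad v_{j}=v_{j}^{0},\qquad U=\{(\beta,\alpha)\in\mathbb{R}^{2}\mid 2\alpha>\beta^{2}\}.
\]
The first heart $\Coh_{0}^{\beta}(X)$ is generated by the semistable sheaves of slope $\mu=v_{1}/v_{0}>\beta$ and the shifts by $[1]$ of those of slope $\le\beta$. For $(\beta,\alpha)\in U$ it carries the tilt-slope
\[
\nu^{\beta,\alpha}=\frac{v_{2}-\alpha v_{0}}{v_{1}-\beta v_{0}}.
\]
The second heart $\Coh_{0}^{\beta,\alpha}(X)$ is generated by the $\nu^{\beta,\alpha}$-semistable objects of tilt-slope $>\beta$ and the shifts by $[1]$ of those of tilt-slope $\le\beta$. Finally, let
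\[
Z^{\beta,\alpha,a}=-v_{3}^{\beta}+av_{1}^{\beta}+\sqrt{-1}\Bigl(v_{2}^{\beta}-\bigl(\alpha-\tfrac{\beta^{2}}{2}\bigr)v_{0}^{\beta}\Bigr).
\]

\begin{thm}[{\cite[Theorem 1.6]{Mao25}}]\label{main}
Let $(\beta,\alpha)\in U$. Every $\nu^{\beta,\alpha}$-semistable object $E\in\Coh_{0}^{\beta}(X)$ of tilt-slope $\beta$ satisfies
\begin{equation}\label{BG}
v_{3}^{\beta}(E)\le\frac{2\alpha-\beta^{2}}{6}\,v_{1}^{\beta}(E).
\end{equation}
The category $\Coh_{0}^{\beta,\alpha}(X)$ is a bounded heart of $D^{b}_{0}(X)$, and $Z^{\beta,\alpha,a}$ is a stability function on it for every $a>(2\alpha-\beta^{2})/6$.
\end{thm}

The statement in \cite{Mao25} prints the heart as $\Coh_{0}^{\beta}(X)$. The second heart is meant, as in Conjecture 1.3 there.

\subsection{Sketch of the proof}

A tilt-semistable object $E$ of finite slope $s$ stays semistable along the line of slope $s$ through $(\beta,\alpha)$. This line, the wall, meets $\partial U$ over two numbers $x<y$, and we call $y-x$ its width. Numerically,
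\[
E=m\,[i_{*}\cO(y)]-n\,[i_{*}\cO(x)]+\tfrac{\delta}{6}\,[\mathrm{point}]\qquad\text{with } m,n\ge0,
\]
where the real twists are formal. Inequality \eqref{BG} says that $\delta\le0$. There are two steps.
\begin{itemize}
\item Take the Harder-Narasimhan filtration of $E$ at one explicit point under the middle of the wall. The walls of the factors $E_{j}$ have width at most $\frac{5}{8}(y-x)$, and $\delta(E)\le\sum\delta(E_{j})$ (Proposition \ref{reduction}).
\item If $y-x\le1$, then $\chi(E(-k))\le0$ for a suitable $k$, and this gives $\delta(E)\le0$ (Proposition \ref{base}).
\end{itemize}

The first step replaces the reductions in \cite{Mac14,BMS16,Mao25}. These follow an object along a curve in $U$ until it destabilizes, pass to a Jordan-H\"older factor, and show that the process stops. Here the number of iterations is bounded in terms of $y-x$ alone, and no local finiteness of walls, Jordan-H\"older filtration or limit at $\partial U$ is involved. Both steps take place on $X$ and for real parameters. Thus the proof of Theorem \ref{main} also dispenses with the derived dual, the rational approximation, the Noetherian property of the second heart and the exceptional collection used in \cite{Mao25}. We quote no result of \cite{Mao25} and no inequality for $\ch_{3}$, even on $\PP$. The standard facts that we quote are listed in Section \ref{prelim}.

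Several ideas are borrowed. The second step is Li's Euler characteristic argument \cite[Section 2]{Li19}, including the case distinction by the sign of the rank; we run it on $X$ and at positive volume. The use of polynomials and their roots is in the spirit of \cite{Li25}. Lemma \ref{wall} is a form of Bertram's nested wall theorem \cite{Mci14}, \cite[Lemma 4.3]{BMS16}, for which we give a direct proof. That the endpoints of a wall control Harder-Narasimhan slopes at other points is known on surfaces, see \cite{LZ19}. Bounds for $\ch_{3}$ are applied to Harder-Narasimhan factors in \cite{LLPZ26} too, there for Frobenius pullbacks and with an error term.

\subsection{Boundary points}

A stability condition on $D^{b}_{0}(X)$ is \emph{geometric} if the skyscraper sheaves of points of the zero section are stable of one phase. Write $\mathrm{Stab}^{\mathrm{geo}}$ for the set of these. For $-\frac12<\beta<0$, consider the subcategories
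\begin{equation}\label{pair}
\cT=\{i_{*}\cO[1]^{\oplus r}\mid r\ge0\},\qquad\cF=\{E\mid\Hom(i_{*}\cO[1],E)=0\}
\end{equation}
of $\Coh_{0}^{\beta,\beta^{2}}(X)$, and put $\Coh_{0}^{\beta,i_{*}\cO}(X)=\langle\cF,\cT[-1]\rangle$. Mao's second theorem is the following statement for rational $\beta$.

\begin{thm}[{cf.\ \cite[Theorem 1.8]{Mao25}}]\label{second}
Let $\beta,a$ be real numbers with $-\frac12<\beta<0$ and
\[
\frac{3\beta^{3}+6\beta^{2}-4}{6(3\beta+2)}<a<\frac{\beta^{2}}{6}.
\]
Then $(Z^{\beta,\beta^{2},a},\Coh_{0}^{\beta,i_{*}\cO}(X))$ is a stability condition, and it lies in $\partial\mathrm{Stab}^{\mathrm{geo}}$.
\end{thm}

\subsection{Plan of the paper}

Section \ref{prelim} fixes conventions. Section \ref{section3} contains the reduction, and Section \ref{section4} completes the proof of Theorem \ref{main}. Section \ref{section5} proves Theorem \ref{second}. Appendix \ref{appendix} checks that tilt stability on $X$ has Harder-Narasimhan filtrations, which is already needed to define the second heart.

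\subsection{Notation}

We work over $\mathbb{C}$. We write $E(k)=E\otimes\pi^{*}\cO(k)$, $L_{k}=i_{*}\cO(k)$ and $H^{j}(E)=H^{j}(\PP,\pi_{*}E)$. Cohomology sheaves are denoted by $\cH^{j}(E)$, and extension closure by $\langle\,\cdot\,\rangle$. The zero sheaf counts as zero-dimensional. We abbreviate Harder-Narasimhan to HN, and the \emph{slopes} of a sheaf are the slopes of its HN factors.

\section{Preliminaries}\label{prelim}

\begin{defn}
A \emph{weak stability function} on an abelian category $\cA$ is a homomorphism $Z\colon K(\cA)\to\mathbb{C}$ such that each object has $\Im Z>0$ or $Z\in\mathbb{R}^{\le0}$. It is a \emph{stability function} if it vanishes on no nonzero object. The \emph{slope} is $-\Re Z/\Im Z$, read as $+\infty$ if $\Im Z=0$. An object $E\ne0$ is \emph{semistable} if the slope of $F$ is at most that of $E/F$ whenever $0\ne F\subsetneq E$. An \emph{HN filtration} is a finite filtration with semistable factors of strictly decreasing slopes.
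\end{defn}

An object is semistable exactly when no nonzero subobject has larger slope. There is no nonzero map from a semistable object to one of smaller slope. If HN filtrations exist, then the semistable objects of slope $>\beta$ and those of slope $\le\beta$ generate a torsion pair. If $(\cT,\cF)$ is a torsion pair in a bounded heart $\cA$, then $\langle\cF[1],\cT\rangle$ is a bounded heart \cite{HRS96}. Conversely, a bounded heart $\cA'\subseteq\langle\cA[1],\cA\rangle$ arises in this way from $(\cA\cap\cA',\cA\cap\cA'[-1])$ \cite[Lemma 1.1.2]{Pol07}.

Define $v_{j}$ and $\Coh^{\beta}(\PP)$ on $\PP$ as on $X$. The tilt-slope is the slope of
\[
Z^{\beta,\alpha}=-v_{2}+\alpha v_{0}+\sqrt{-1}\,v_{1}^{\beta}.
\]
We use the classical Bogomolov-Gieseker inequality $v_{1}^{2}\ge2v_{0}v_{2}$ for torsion-free slope semistable sheaves on $\PP$ \cite[Theorem 7.3.1]{HL10}, and the following foundational facts.

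\begin{prop}[{\cite[Section 3.2]{BMT14}, \cite[Theorem 3.5, Corollary 3.11, Appendix B]{BMS16}}]\label{standard}
Let $(\beta,\alpha)\in U$.

(1) $Z^{\beta,\alpha}$ is a weak stability function on $\Coh^{\beta}(\PP)$, and it vanishes exactly on the zero-dimensional sheaves.

(2) The objects $\cO(k)$ for $k>\beta$ and $\cO(k)[1]$ for $k\le\beta$ are $\nu^{\beta,\alpha}$-semistable.

(3) HN filtrations exist in $\Coh^{\beta}(\PP)$, and $\nu^{\beta,\alpha}$-semistable objects satisfy $v_{1}^{2}\ge2v_{0}v_{2}$. If $\beta$ is rational, then $\Coh^{\beta}(\PP)$ is Noetherian.
\end{prop}

Part (3) is used only in Appendix \ref{appendix}.

\section{Tilt stability on the canonical bundle}\label{section3}

\subsection{Basic settings}

The functor $\pi_{*}\colon\Coh_{0}(X)\to\Coh(\PP)$ is exact and kills no nonzero sheaf. The zero section is cut out by the tautological section $\theta\in H^{0}(X,\cO_{X}(-4))$. Subsheaves of $E\in\Coh_{0}(X)$ correspond to subsheaves $F\subseteq\pi_{*}E$ with $\theta(F)\subseteq F(-4)$.

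We regard the class of $E\in D^{b}_{0}(X)$ as a linear form on real polynomials in $t$ of degree at most three, by setting
\[
\int_{E}t^{j}=j!\,v_{j}(E)\qquad(0\le j\le3).
\]
Then $\int_{E}(t-\beta)^{j}=j!\,v_{j}^{\beta}(E)$ and $\int_{L_{k}}p=p(k)$. Riemann-Roch takes the form
\begin{equation}\label{RR}
6\chi(E(-k))=\int_{E}P_{k},\qquad P_{k}=(t-k+1)(t-k+2)(t-k+3),
\end{equation}
as one sees on the line bundles, which generate $K(\PP)$.

\subsection{Slope stability}

The next proof is the usual one for Higgs sheaves with values in a negative line bundle.

\begin{prop}\label{classical}
If $E\in\Coh_{0}(X)$ is slope semistable of slope $\mu<+\infty$, then so is $\pi_{*}E$. Moreover $\int_{E}q\le v_{0}(E)\,q(\mu)$ for every monic quadratic polynomial $q$.
\end{prop}

\begin{proof}
The torsion subsheaf of $\pi_{*}E$ is preserved by $\theta$, so it vanishes. Let $F$ be the first HN factor of $\pi_{*}E$. Comparing slopes gives $\Hom(F,\pi_{*}E(-4))=0$. Thus $F$ comes from a subsheaf of $E$, so $\mu(F)\le\mu$ and $\pi_{*}E$ is semistable. Finally, $\int_{E}q-v_{0}q(\mu)=2v_{2}-v_{1}^{2}/v_{0}\le0$ by the classical inequality.
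\end{proof}

\subsection{Tilt stability}

By Proposition \ref{classical}, $\pi_{*}$ gives an exact functor $\Coh_{0}^{\beta}(X)\to\Coh^{\beta}(\PP)$. It preserves $Z^{\beta,\alpha}$ and kills no nonzero object. Hence parts (1) and (2) of Proposition \ref{standard} hold on $X$, with $L_{k}$ in place of $\cO(k)$. HN filtrations exist in $\Coh_{0}^{\beta}(X)$ by Proposition \ref{HN}.

Given $(\beta,\alpha)\in U$ and $s\in\mathbb{R}$, put $q=t^{2}-2\alpha-2s(t-\beta)$. Then
\begin{equation}\label{qslope}
\int_{F}q=
\begin{cases}
2v_{1}^{\beta}(F)\,(\nu^{\beta,\alpha}(F)-s),& v_{1}^{\beta}(F)>0,\\
-2Z^{\beta,\alpha}(F)\ge0,& v_{1}^{\beta}(F)=0,
\end{cases}
\end{equation}
for $F\in\Coh_{0}^{\beta}(X)$. Since $q(\beta)<0$, we have $q=(t-x)(t-y)$ with $x<\beta<y$, where
\begin{equation}\label{roots}
x+y=2s,\qquad(\beta-x)(y-\beta)=2\alpha-\beta^{2}.
\end{equation}
Conversely, any $x<\beta<y$ determine $\alpha$ and $s$ by \eqref{roots}.

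\begin{defn}
With this notation, $\cS^{\beta}(x,y)$ is the class of $\nu^{\beta,\alpha}$-semistable objects of $\Coh_{0}^{\beta}(X)$ of tilt-slope $s$.
\end{defn}

By \eqref{qslope}, a nonzero $E\in\Coh_{0}^{\beta}(X)$ lies in $\cS^{\beta}(x,y)$ if and only if
\begin{itemize}
\item[(S1)] $\int_{E}q=0$, and $\Hom(T,E)=0$ for all zero-dimensional sheaves $T$;
\item[(S2)] $\int_{F}q\le0$ for all subobjects $F\subseteq E$ in $\Coh_{0}^{\beta}(X)$.
\end{itemize}
In that case $\int_{G}q\ge0$ for all quotients $G$ of $E$.

\begin{lem}\label{wall}
The class $\cS^{\beta}(x,y)$ does not depend on $\beta\in(x,y)$.
\end{lem}

\begin{proof}
By Proposition \ref{classical}, a nonzero sheaf $S$ with all slopes in $(x,y)$ has $\int_{S}q<0$.

Let $E\in\cS^{\beta}(x,y)$ and $\gamma\in(x,y)$. If $\cH^{-1}(E)\ne0$, its first HN factor $S$ gives a subobject $S[1]\subseteq E$. So $\int_{S}q\ge0$, and $\mu(S)\le\beta$ improves to $\mu(S)\le x$. Likewise, if $\cH^{0}(E)\ne0$, its last HN factor is a quotient of $E$ and so has slope $\ge y$. Hence $E\in\Coh_{0}^{\gamma}(X)$, and it remains to check (S2) at $\gamma$.

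Let $F\subseteq E$ in $\Coh_{0}^{\gamma}(X)$. The sheaf $\cH^{-1}(F)$ is a subsheaf of $\cH^{-1}(E)$, and $\cH^{0}(E/F)$ is a quotient of $\cH^{0}(E)$. So $F$ is also a subobject of $E$ in $\Coh_{0}^{\beta}(X)$, provided that
\[
\text{(a) the slopes of }\cH^{0}(F)\text{ are}>\beta,\qquad\text{(b) the slopes of }\cH^{-1}(E/F)\text{ are}\le\beta.
\]
If $\gamma<\beta$, then (b) holds for every subobject. Let $S$ be the quotient of $\cH^{0}(F)$ formed by its HN factors of slope $\le\beta$, and let $F'=\ker(F\to S)$. If $\gamma>\beta$, then (a) holds for every subobject. Let $S\subseteq\cH^{-1}(E/F)$ be formed by the HN factors of slope $>\beta$, and let $F'\subseteq E$ be the preimage of $S[1]\subseteq E/F$.

In both cases $F'$ satisfies (a) and (b), we have $[F]=[F']+[S]$, and the slopes of $S$ lie between $\beta$ and $\gamma$. Therefore $\int_{F}q=\int_{F'}q+\int_{S}q\le0$.
\end{proof}

From now on we write $\cS(x,y)$ for this class.

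\subsection{Bogomolov-Gieseker type inequality with $\ch_{3}$}

For $E\in\cS(x,y)$ put
\[
\delta_{x,y}(E)=\int_{E}t(t-x)(t-y).
\]
The case $s=\beta$ of \eqref{roots} is $x=\beta-\omega$, $y=\beta+\omega$, where $\omega=\sqrt{2\alpha-\beta^{2}}$. In this case $q=(t-\beta)^{2}-\omega^{2}$, and $\int_{E}q=0$ gives
\begin{equation}\label{delta}
\delta_{x,y}(E)=\int_{E}(t-\beta)q=6v_{3}^{\beta}(E)-\omega^{2}v_{1}^{\beta}(E).
\end{equation}
So \eqref{BG} is the assertion that $\delta_{x,y}\le0$ on $\cS(x,y)$.

\begin{cor}\label{twopoint}
For $E\in\cS(x,y)$ there are real numbers $m,n\ge0$, not both zero, such that every polynomial $p=p_{3}t^{3}+\dots+p_{0}$ satisfies
\begin{equation}\label{formula}
\int_{E}p=m\,p(y)-n\,p(x)+p_{3}\,\delta_{x,y}(E).
\end{equation}
\end{cor}

\begin{proof}
Take $m=v_{1}^{x}(E)/(y-x)$ and $n=v_{1}^{y}(E)/(y-x)$. By Lemma \ref{wall}, the affine function $\gamma\mapsto v_{1}^{\gamma}(E)$ is positive on $(x,y)$. So $m,n$ are nonnegative and not both zero. The formula holds on the basis $t-x$, $t-y$, $q$, $tq$.
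\end{proof}

\subsection{Reduction of the Bogomolov-Gieseker type inequality}

\begin{prop}\label{reduction}
For every $E\in\cS(x,y)$ there are finitely many objects $E_{j}\in\cS(x_{j},y_{j})$ such that
\[
y_{j}-x_{j}\le\tfrac{5}{8}(y-x)\qquad\text{and}\qquad\delta_{x,y}(E)\le\sum_{j}\delta_{x_{j},y_{j}}(E_{j}).
\]
\end{prop}

\begin{proof}
Write $x=\beta-\omega$, $y=\beta+\omega$ and $q=(t-x)(t-y)$. Define $\alpha'$ by $2\alpha'-\beta^{2}=\omega^{2}/4$, and let $E_{1},\dots,E_{N}$ be the HN factors of $E\in\Coh_{0}^{\beta}(X)$ for $\nu^{\beta,\alpha'}$. Their tilt-slopes are finite, because every nonzero subobject of $E$ has $v_{1}^{\beta}>0$. By \eqref{roots},
\[
E_{j}\in\cS(x_{j},y_{j}),\qquad x_{j}<\beta<y_{j},\qquad(\beta-x_{j})(y_{j}-\beta)=\omega^{2}/4.
\]
The last relation makes $x_{j}$ an increasing function of $y_{j}$. As $x_{j}+y_{j}$ decreases with $j$, so do $x_{j}$ and $y_{j}$.

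If $y_{1}>y$, then $\beta-x_{1}<\omega/4$, so $q(x_{1})<0<q(y_{1})$. Now \eqref{formula} gives $\int_{E_{1}}q>0$, which is impossible for a subobject of $E$. In the same way, $x_{N}<x$ would give $q(y_{N})<0<q(x_{N})$ and $\int_{E_{N}}q<0$, which is impossible for a quotient. Thus
\[
x\le x_{j}<\beta<y_{j}\le y\qquad\text{for all }j.
\]
The bound on the width follows from
\[
0\le(x_{j}-x)(y-y_{j})=\tfrac{5}{4}\omega^{2}-\omega(y_{j}-x_{j}).
\]
The cubic $p=(t-x)(t-\beta)(t-y)$ satisfies $p(y_{j})\le0\le p(x_{j})$. So \eqref{delta} and \eqref{formula} give
\[
\delta_{x,y}(E)=\int_{E}p=\sum_{j}\int_{E_{j}}p\le\sum_{j}\delta_{x_{j},y_{j}}(E_{j}).\qedhere
\]
\end{proof}

\section{Stability functions on the canonical bundle of $\PP$}\label{section4}

Semistability controls maps from and to the objects $L_{l}$. The following lemma turns this into vanishing of cohomology.

\begin{lem}\label{vanishing}
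Let $E\in D^{b}_{0}(X)$ and $j,k\in\mathbb{Z}$. Then $H^{j}(E(-k))=0$ in each of the following cases:

(1) $\Hom(L_{l},E[j])=0$ for all $l\ge k$;

(2) $\Hom(E,L_{l}[3-j])=0$ for all $l\le k-4$.
\end{lem}

\begin{proof}
Apply $\Hom(-,E)$ to $0\to\cO_{X}(l+4)\xrightarrow{\theta}\cO_{X}(l)\to L_{l}\to0$. Since $\omega_{X}\cong\cO_{X}$ and $\dim X=4$, Serre duality for objects with proper support gives an exact sequence
\begin{equation}\label{les}
\Hom(L_{l},E[j])\to H^{j}(E(-l))\xrightarrow{\ \theta\ }H^{j}(E(-l-4))\to\Hom(E,L_{l}[3-j])^{\vee}.
\end{equation}
So for every $N\ge0$, the map $\theta^{N}\colon H^{j}(E(-k))\to H^{j}(E(-k-4N))$ is injective in case (1), and $\theta^{N}\colon H^{j}(E(4N-k))\to H^{j}(E(-k))$ is surjective in case (2). A power of $\theta$ kills the finitely many cohomology sheaves of $E$. By the hypercohomology spectral sequence, both maps are therefore zero for $N\gg0$.
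\end{proof}

\begin{prop}\label{base}
If $E\in\cS(x,y)$ and $y-x\le1$, then $\delta_{x,y}(E)\le0$.
\end{prop}

\begin{proof}
Fix $\beta\in(x,y)$, and define $\alpha$ by \eqref{roots}. By \eqref{qslope}, the semistable objects $L_{l}$ with $l>y$ have larger tilt-slope than $E$, and the semistable objects $L_{l}[1]$ with $l<x$ have smaller tilt-slope. Hence
\begin{equation}\label{homs}
\Hom(L_{l},E)=0\ \text{ for }l>y,\qquad\Hom(E,L_{l}[1])=0\ \text{ for }l<x.
\end{equation}
Let $k$ be an integer with $y<k<x+4$. By Lemma \ref{vanishing}, $H^{0}(E(-k))=H^{2}(E(-k))=0$. The cohomology of $E(-k)$ lies in degrees $-1,\dots,3$, so $\chi(E(-k))\le0$. By \eqref{RR} and \eqref{formula},
\[
\delta_{x,y}(E)\le nP_{k}(x)-mP_{k}(y).
\]

If $m\ge n$, take $c=\lfloor y\rfloor$ and $k=c+1$. Then $P_{k}=(t-c)(t-c+1)(t-c+2)$ is nonpositive on $[c-1,c]$, and nonnegative and increasing on $[c,\infty)$. As $x\ge c-1$, we get $P_{k}(x)\le P_{k}(y)$ and $P_{k}(y)\ge0$. Thus $\delta_{x,y}(E)\le(n-m)P_{k}(y)\le0$.

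If $m<n$, take $c=\lceil x\rceil$ and $k=c+3$. Then $P_{k}=(t-c)(t-c-1)(t-c-2)$ is nonpositive and increasing on $(-\infty,c]$, and nonnegative on $[c,c+1]$. As $y\le c+1$, we get $P_{k}(x)\le P_{k}(y)$ and $P_{k}(x)\le0$. Thus $\delta_{x,y}(E)\le(n-m)P_{k}(x)\le0$.

Both choices satisfy $y<k<x+4$, because $y-x\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{base} and \ref{reduction} and induction on $r\ge0$, we have $\delta_{x,y}\le0$ on $\cS(x,y)$ whenever $y-x\le(8/5)^{r}$. This covers all $x<y$, and \eqref{delta} gives \eqref{BG}.

The category $\Coh_{0}^{\beta,\alpha}(X)$ is a bounded heart because $\nu^{\beta,\alpha}$ has HN filtrations. Put $Z=Z^{\beta,\alpha,a}$ and $\omega=\sqrt{2\alpha-\beta^{2}}$. Then $2\Im Z(E)=\int_{E}q$ for $q=(t-\beta)^{2}-\omega^{2}$. By \eqref{qslope} with $s=\beta$, every $E\in\Coh_{0}^{\beta,\alpha}(X)$ has $\Im Z(E)\ge0$, and equality means that there is an exact sequence
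\begin{equation}\label{real}
0\to F[1]\to E\to T\to0
\end{equation}
with $T$ a zero-dimensional sheaf and with $F=0$ or $F\in\cS(\beta-\omega,\beta+\omega)$. Here $Z(T)=-\mathrm{length}(T)$, and if $F\ne0$, then
\[
Z(F[1])=v_{3}^{\beta}(F)-av_{1}^{\beta}(F)\le\bigl(\tfrac{\omega^{2}}{6}-a\bigr)v_{1}^{\beta}(F)<0.
\]
So $Z(E)<0$ unless $E=0$.
\end{proof}

\section{Part of the boundary of the set of geometric stability conditions}\label{section5}

Fix $\beta$ and $a$ as in Theorem \ref{second}, and write
\[
Z=Z^{\beta,\beta^{2},a},\qquad\cA=\Coh_{0}^{\beta,\beta^{2}}(X),\qquad\cC=\Coh_{0}^{\beta,i_{*}\cO}(X),\qquad q=t(t-2\beta).
\]
Note that $L_{0}\in\cS(2\beta,0)$, so $L_{0}[1]\in\cA$. Like Mao, who follows \cite[Section 8]{BMT14}, we compare $\cC$ with a heart of finite length. Lemma \ref{vanishing} lets us do so without proving tilt stability of any bundle of higher rank.

We need two results of Bridgeland. First, by \cite[Proposition 4.1, Lemma 4.4]{Bri05}, $\bigoplus_{k=0}^{3}\cO_{X}(k)$ is a tilting bundle and defines a bounded heart $\cB$ of $D^{b}_{0}(X)$. It has finite length, with simple objects $S_{k}=i_{*}\Omega^{k}(k)[k]$ for $0\le k\le3$. The multiplicity of $S_{k}$ in the $j$-th $\cB$-cohomology object of $E$ is $\dim H^{j}(E(-k))$. Second, every central charge with negative real part on the four $S_{k}$ defines a stability condition whose slicing satisfies $\cP(\frac12,\frac32]=\cB$, and this stability condition depends continuously on the central charge \cite[Proposition 5.3]{Bri07}, \cite[Section 5]{Bri09}. It has the support property, since the real part bounds the four multiplicities.

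\begin{lem}\label{heart}
The pair \eqref{pair} is a torsion pair of $\cA$. The bounded heart $\cC$ is contained in $\langle\cB,\cB[-1]\rangle$, and its objects with $\Im Z=0$ lie in $\cB$.
\end{lem}

\begin{proof}
By \eqref{real}, Corollary \ref{twopoint} and Theorem \ref{main}, the three numbers $-v_{1}^{2\beta}(E)$, $-v_{1}(E)$ and $\int_{E}tq$ are nonnegative for $E\in\cA$ with $\Im Z(E)=0$, and they all vanish only for $E=0$. The last two vanish on $L_{0}[1]$, hence on its subobjects and quotients. So a nonzero subobject or quotient has $2\beta v_{0}=-v_{1}^{2\beta}>0$, that is, $v_{0}\le-1$. As $v_{0}(L_{0}[1])=-1$, the object $L_{0}[1]$ is simple in $\cA$.

It follows that the evaluation map $\Hom(L_{0}[1],E)\otimes L_{0}[1]\to E$ is injective for each $E\in\cA$. Its cokernel lies in $\cF$, because $\mathrm{Ext}^{1}(L_{0},L_{0})=0$: by the resolution of $L_{0}$ used for \eqref{les}, this group lies between $H^{0}(\PP,\cO(-4))=0$ and $H^{1}(\PP,\cO)=0$. This proves the first claim.

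The heart $\cC$ contains $L_{0}$. By \eqref{qslope}, $\cF$ contains $L_{l}$ for $l\ge1$ and $L_{l}[2]$ for $l\le-1$; here $\Hom(L_{0},L_{l}[1])=0$ by comparison of tilt-slopes. Objects of a heart have no negative extensions, so Lemma \ref{vanishing} gives $H^{j}(E(-k))=0$ for $E\in\cC$, $0\le k\le3$ and $j\ne0,1$. This is the second claim.

By \eqref{real}, an object of $\cC$ with $\Im Z=0$ is an iterated extension of copies of $L_{0}$, a zero-dimensional sheaf, and possibly an object $F[1]\in\cF$ with $F\in\cS(2\beta,0)$. The first two lie in $\cB$. As in \eqref{homs}, $\Hom(F,L_{l}[1])=0$ for $l\le-1$, so $H^{2}(F(-k))=0$ for $0\le k\le3$. Together with the second claim this gives $F[1]\in\cB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Put $e=\beta^{2}-6a$. The hypothesis on $a$ reads $0<e<e_{0}$, where $e_{0}=4(1-\beta^{2})/(2+3\beta)$. We have $-6\Re Z(E)=\int_{E}(t-\beta)(q+e)$ and $2\Im Z(E)=\int_{E}q$. The Koszul complex gives the following table.
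\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
 &\text{class}&-6\Re Z&2\Im Z\\ \hline
S_{0}&[L_{0}]&-\beta e&0\\
S_{1}&[L_{1}]-4[L_{0}]&(1-\beta)(1-2\beta)+(1+3\beta)e&1-2\beta\\
S_{2}&4[L_{-1}]-[L_{-2}]&(2+3\beta)(e_{0}-e)&4\beta\\
S_{3}&-[L_{-1}]&(1+\beta)(1+2\beta+e)&-1-2\beta
\end{array}
\]
All values of $-6\Re Z$ are positive. For $S_{1}$, the value is affine in $e$, positive at $e=0$, and equal to $3(1-\beta)(2+\beta)(1+2\beta)/(2+3\beta)>0$ at $e=e_{0}$. So there is a stability condition $\sigma=(Z,\cP)$ with $\cP(\frac12,\frac32]=\cB$.

We have $\Im Z\ge0$ on $\cC$, so Lemma \ref{heart} shows that $Z$ is a stability function on $\cC$. It also shows that $\cT'=\cB\cap\cC[1]$ and $\cF'=\cB\cap\cC$ form a torsion pair of $\cB$ with $\cC=\langle\cF',\cT'[-1]\rangle$. Nonzero objects of $\cF'$ have phase at most $1$, and those of $\cT'$ have phase greater than $1$. Since $\cF'$ is closed under subobjects and $\cT'$ under quotients, we get $\cF'\subseteq\cP(\frac12,1]$ and $\cT'\subseteq\cP(1,\frac32]$. Hence $\cC\subseteq\cP(0,1]$, and equality holds because both are bounded hearts. Thus $(Z,\cC)$ is the stability condition $\sigma$.

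For $z\in\PP$, the skyscraper sheaf $k(z)$ lies in $\cB$ and contains each $S_{k}$ with multiplicity one. It is not $\sigma$-stable, since both it and its subobject $S_{0}=L_{0}$ have phase $1$. A linear form not vanishing at $z$ induces isomorphisms $H^{0}(k(z)(-l-1))\to H^{0}(k(z)(-l))$. Therefore a nonzero proper subobject of $k(z)$ in $\cB$ has class $[S_{0}]+\dots+[S_{j}]$ with $j\le2$.

Now replace $Z$ by $Z+\sqrt{-1}\,\varepsilon v_{0}$ and keep $\cB$. The charge of $k(z)$ is still $-1$, while the three classes above have imaginary parts $\varepsilon$, $\frac12-\beta-2\varepsilon$ and $\frac12+\beta+\varepsilon$. For small $\varepsilon>0$ these are positive, so every $k(z)$ is stable of phase $1$. Thus $\sigma$ is a limit of geometric stability conditions, and is not itself geometric.
\end{proof}

\appendix

\section{Harder-Narasimhan filtrations}\label{appendix}

The argument is the usual mass estimate for HN polygons, as in \cite{Bay19}.

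\begin{prop}\label{HN}
For $(\beta,\alpha)\in U$, every nonzero $E\in\Coh_{0}^{\beta}(X)$ has an HN filtration for $\nu^{\beta,\alpha}$.
\end{prop}

\begin{proof}
Write $r=v_{1}^{\beta}$, $d=v_{2}-\alpha v_{0}$ and $\nu=d/r$. We first prove two finiteness statements.

(i) \emph{$E$ has a largest subobject with $r=0$.} Such subobjects are closed under sums. The functor $\pi_{*}$ maps them into the part $G$ of infinite slope of the HN filtration of $\pi_{*}E$, and it preserves strict inclusions. So it suffices that $G$ is Noetherian. For rational $\beta$ this is in Proposition \ref{standard}(3). For irrational $\beta$, the objects with $r=0$ are the sheaves of dimension at most one, so the subobjects of $G$ are its subsheaves.

(ii) \emph{On the subobjects $F\subseteq E$ with $d(F)\ge-|d(E)|$, the pair $(r,d)$ takes finitely many values.} For $G\in\Coh^{\beta}(\PP)$, let $d^{+}(G)$ be the sum of $d$ over its HN factors of positive slope. This is the maximum of $d$ on subobjects of $G$. The HN factors $G_{j}$ of $\pi_{*}F$ therefore satisfy
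\[
\sum_{j}|Z^{\beta,\alpha}(G_{j})|\le r(F)+2d^{+}(\pi_{*}F)-d(F)\le r(E)+2d^{+}(\pi_{*}E)+|d(E)|.
\]
The form $v_{1}^{2}-2v_{0}v_{2}$ on $\mathbb{R}^{3}$ is negative definite on $\ker Z^{\beta,\alpha}$. So there is a constant $C$ with $\|(v_{0},v_{1},v_{2})\|\le C|Z^{\beta,\alpha}|$ wherever the form is nonnegative, in particular on each $G_{j}$. Hence $(v_{0},v_{1},v_{2})(F)$ lies in a bounded subset of a lattice.

The subobject in (i), if nonzero, will be the first HN factor. After dividing by it, we may assume that all nonzero subobjects of $E$ have $r>0$. Those with $\nu\ge\nu(E)$ are covered by (ii). So we can choose $F_{1}\subseteq E$ of maximal slope, and with maximal $r$ among these. It is semistable. By (i) applied to $E/F_{1}$, we may enlarge $F_{1}$, keeping both properties, so that all nonzero subobjects of $E/F_{1}$ have $r>0$. By maximality they then have slope less than $\nu(F_{1})$.

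Repeating this with $E/F_{1}$ gives a chain $F_{1}\subset F_{2}\subset\cdots$ in $E$ with semistable factors of strictly decreasing slopes. We have $\nu(F_{j})\ge\nu(E)$, and $r(F_{j})$ strictly increases. By (ii) the chain reaches $E$ after finitely many steps.
\end{proof}

\end{document}
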